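\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\tG}{\tilde\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cT}{{\cal T}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal regularity of the Green functions\\
of massive $\varphi_4^4$-theory above threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the four-point function of relativistic massive
$\varphi^4_4$-theory, with the mass renormalized on shell, is locally
H\"older continuous with exponent $1/2$ at every loop order. This is the
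exponent suggested by Kopper, who proved continuity. More generally, the
one-particle irreducible $n$-point function has local H\"older--Zygmund
regularity $(5-n)/2$ everywhere, and $(6-n)/2$ away from the two-particle
thresholds. Neither exponent can be increased. The proof combines the flow
equations with stationary phase estimates on two separated scales of the
Schwinger parameters.
\end{abstract}

\section{Introduction}

The position of the singularities of a Feynman amplitude is governed by the
equations of Landau [Lan], [ELOP]. Landau also determined their strength at a
nondegenerate solution: a reduced graph with $L$ loops and $N$ lines gives the
exponent $(4L-N-1)/2$. A recent account, which spells out the genericity
assumptions, is [HMSV]. These assumptions fail in a theory with a single mass.
Several Landau surfaces meet, lines can carry identical momenta, and
self-energy insertions place multiple poles on the mass shell. The exponents
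of generic graphs therefore do not tell us how regular the Green functions are.

Renormalization theory constructs these functions as tempered distributions
[Hep1], [Zim]. They are analytic off the Landau surfaces [Cha], and in
particular below threshold [Hep2], [KKS]. The two-particle structure has been
studied by Bethe--Salpeter methods, see [BD]. To define the coupling by a
scattering amplitude, however, one needs values of the four-point function at
physical momenta. Kopper [Kop] proved that they exist: if the mass is
renormalized on shell, the four-point function is continuous on $\R^{12}$, and
the two-point function is continuous on $\R^4$. He indicated that his method
should give H\"older exponents $\eta<1/3$ in the Lorentz invariants, and he
suggested that the optimal exponent is $1/2$. We know of no later improvement.

We prove that the exponent is $1/2$, with no logarithmic loss, and we determine
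the corresponding exponents for all $n$. Let the mass be $1$, and let
$\Ga_{n,l}$ be the one-particle irreducible (1PI) $n$-point function at loop
order $l$, with $n$ even. The mass is renormalized on shell. The normalizations
of the field and of the coupling are arbitrary. The set of two-particle
thresholds is
\[
\cT_n=\Bigl\{p\in\R^{4(n-1)}:\ \bigl(\textstyle\sum_{i\in I}p_i\bigr)^2=4
\text{ for some }I\subset\{1,\dots,n\}\text{ with }|I|\text{ even}\Bigr\},
\]
where $p_n=-p_1-\dots-p_{n-1}$. Note that $\cT_2$ is empty. We write
$\cC^\sigma=B^\sigma_{\infty,\infty}$ for the H\"older--Zygmund space [Tri].
It is defined by $\|\pi_kf\|_\infty\le C2^{-k\sigma}$, where $\pi_k$, $k\ge0$,
are the Littlewood--Paley blocks. For $0<\sigma<1$ it is the usual H\"older
space, and functions in $\cC^1$ have modulus of continuity $h\log(1/h)$.

\begin{theorem}
The following statements i)--iii) hold at every loop order $l$.
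\begin{itemize}
\item[i)] $\Ga_{4,l}$ is given by a function of the invariants
$S=(p_i\cdot p_k)_{i,k\le3}$, defined on all of $\R^6$, which on every bounded
set satisfies
\[
|\Ga_{4,l}(S)-\Ga_{4,l}(S')|\le C\,|S-S'|^{1/2}.
\]
The same is true for the connected amputated four-point function.
\item[ii)] $\Ga_{n,l}\in\cC^{(5-n)/2}_{\rm loc}(\R^{4(n-1)})$.
\item[iii)] $\Ga_{n,l}\in\cC^{(6-n)/2}_{\rm loc}(\R^{4(n-1)}\setminus\cT_n)$.
\item[iv)] Let the coupling $g$ be nonzero. For each $n\ge4$, statement ii)
fails at $l=1$ with any larger exponent. For each $n\ge2$, statement iii)
fails at $l=2$ with any larger exponent.
\end{itemize}
\end{theorem}

Thus no singularity at any order is stronger than those found at one loop.
Away from $s,t,u=4$ the four-point function is Lipschitz up to one logarithm,
and the derivative of the two-point function has this property everywhere.
The constants depend on the order and on the bounded set of momenta.

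Our starting point is that of [Kop]. We split the propagator at a fixed value
of the Schwinger parameter, use functions irreducible with respect to the
infrared part, and exploit the oscillation in the largest parameter. The
representation of the ultraviolet part is a version of the one in [KKS].
Three further ingredients give the sharp exponents. First, the self-energy
insertions are summed into dressed lines before the other graphs are estimated.
Second, oscillation on a second, lower scale removes the logarithms produced by
four-point subgraphs. Third, at a solution of the Landau equations with real
momenta, the Hessian in the Schwinger parameters has rank at least two, except
on $\cT_n$. Section 2 treats the flow equations and the skeleton expansion.
Section 3 contains the estimates for large Schwinger parameters. In section 4
we deduce the Theorem.

\section{The Flow Equations}

We begin with the Euclidean theory with a complex squared mass $M$,
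$\Re M>0$. The flowing propagator is
\[
C^{\al_0,\al}(x)=\int_{\al_0}^{\al}e^{-a(x+M)}\,da,\qquad x=k^2 .
\]
The bare action is $\frac g{4!}\int\varphi^4$ plus the usual three counter
terms. We write all kernels as functions of the Gram matrix $X$ of
$p_1,\dots,p_{n-1}$, with $X=x$ for $n=2$. Let $\Ga_{n,l}(X;M)$ be the 1PI
functions in the limit $\al_0\to0$, with $\Ga_{4,0}=g$ and $\Ga_{2,0}=0$.
Omission of the index $l$ means summation against $\hbar^l$. For $l\ge1$ we impose
\begin{equation}\label{ren}
\Ga_{2,l}(-M;M)=0,\qquad \pa_x\Ga_{2,l}(0;M)=b_l,\qquad \Ga_{4,l}(0;M)=c_l,
\end{equation}
with arbitrary constants $b_l,c_l$. We use two classical results.

\medskip\noindent
(A) [Hep1], [BZ], [Zim]. The function $\Ga_{n,l}(X;M)$ is given by convergent
parametric integrals, which define it for all complex symmetric $X$ with
$\Re X\ge0$. It is holomorphic in $M$ and homogeneous of degree $(4-n)/2$ in
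$(X,M)$. Let $S(p)$ be the matrix of Minkowski products $p_i\cdot p_k$, and put
\[
F_\vep(S)=i^{(n-4)/2}\,\Ga_{n,l}(-iS;\,i+\vep).
\]
Then $F_\vep(S(p))$ is the relativistic function with squared mass $1-i\vep$.
For $\vep\to0$ it converges to the tempered distribution $\Ga_{n,l}(p)$.
Zimmermann's $\vep$-prescription, used in [Kop], has the same limit.

\medskip\noindent
(B) [Hep2], [KKS]. The function $\Ga_{2,l}(x;1)$ is holomorphic for $|x|<4$.
By homogeneity $\Ga_{2,l}(x;M)=M\Ga_{2,l}(x/M;1)$ is holomorphic for
$|x|<4|M|$.

\medskip
From now on $M=i+\vep$ with $0<\vep\le1$. {\it All constants $C,c,\kappa>0$ and
$N$ are independent of $\vep$.} They may change from line to line.

The identities between kernels which follow are derived at Euclidean momenta.
Both sides are always superpositions of polynomials times $e^{-\tr AX}$ with
$A\ge0$. On writing $X=sX_{\rm time}+s'X_{\rm space}$, the identities extend
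analytically from $s,s'>0$ to $\Re s,\Re s'\ge0$. The choice $s=-i$, $s'=i$
gives $X=-iS(p)$. For $n\le4$ the Euclidean Gram matrices fill an open set, so
the identities hold whenever $\Re X\ge0$.

The connected amputated functions $\cL^\al_{n,l}$ with propagator
$C^{\al_0,\al}$ obey the flow equations [Pol], [M\"u]
\begin{equation}\label{fe}
\pa_\al\cL^\al_{n,l}=\frac12\int\!\frac{d^4k}{(2\pi)^4}\,
\cL^\al_{n+2,l-1}(\dots,k,-k)\,\dot C^\al(k^2)
-\frac12\sum\bigl[\cL^\al_{n_1,l_1}\dot C^\al\cL^\al_{n_2,l_2}\bigr]_{sym},
\end{equation}
where $\dot C^\al(x)=e^{-\al(x+M)}$, $n_1+n_2=n+2$ and $l_1+l_2=l$. As in
[Kop] we parametrize the solution by its relevant terms at $\al=1$,
\begin{equation}\label{hat}
\hat a_l=\cL^1_{2,l}(0),\qquad \hat b_l=\pa_x\cL^1_{2,l}(0),\qquad
\hat c_l=\cL^1_{4,l}(0).
\end{equation}
They are fixed order by order by (\ref{ren}), and they depend on $\vep$.

We say that $f$ has {\it size $s$ at scale $\al$} if
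\begin{equation}\label{size}
f(X)=\sum_PP(\al X)\int e^{-\al\tr AX}\,d\mu_P(A),\qquad
\sum_P\|\mu_P\|\le Cs .
\end{equation}
Here $P$ runs over a finite set of monomials, and the complex measures $\mu_P$
are supported in a compact set of positive semidefinite matrices. Both sets are
independent of $\al$ and $\vep$.

\begin{lemma}\label{uv}
If the constants (\ref{hat}) of order $\le l$ are bounded in $\vep$, then each
$\cL^1_{n,l}$ has size $1$ at scale $1$. The same conclusion holds for
$\cL^1_{2,l}-\hat a_l-\hat b_lx$ if only the constants of order $<l$ are bounded.
\end{lemma}

\begin{proof}
Sizes multiply under products. Integration over $k$ against $e^{-\al k^2}$
multiplies the size by $\al^{-2}$: rescale $k$, and note that a Schur
complement of a bounded positive semidefinite matrix is again such a matrix.
Let $t_d$ take the Taylor polynomial of degree $<d$ in $X$ at $0$. If $f$ has
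size $s$ at scale $\al'$, the integral form of the remainder for the
exponential writes $(1-t_d)f$ in the form (\ref{size}) with monomials of degree
$\ge d$ only. So $(1-t_d)f$ has size $(\al'/\al)^ds$ at any scale $\al\ge\al'$.
The Taylor coefficients of $f$ of degree $d'$ are $O(s\al'^{\,d'})$.

We show by induction in $l$, and for fixed $l$ in $n$, that $\cL^\al_{n,l}$ has
size $\al^{(n-4)/2}(1+|\log\al|)^N$ at scale $\al\le1$. By the induction
hypothesis the right side of (\ref{fe}) has size
$\al^{(n-6)/2}(1+|\log\al|)^N$. Take $d=2,1,0$ for $n=2$, $n=4$, $n\ge6$
respectively. The form of the bare action gives
\[
\cL^\al_{n,l}=t_d\cL^1_{n,l}-\int_\al^1t_d\,\pa_{\al'}\cL^{\al'}_{n,l}\,d\al'
+\int_{\al_0}^\al(1-t_d)\,\pa_{\al'}\cL^{\al'}_{n,l}\,d\al' .
\]
The first two terms have the required size, with $N$ increased by one. So does
the last, because $d+(n-6)/2\ge0$. The bounds are uniform in $\al_0$, and the
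limit $\al_0\to0$ follows by dominated convergence. For $n=2$ the right side of
(\ref{fe}) involves only orders $<l$, which gives the last assertion.
\end{proof}

The functions $\cL^\infty_n$ are sums over connected graphs with vertices
$\cL^1$ and lines $C^{1,\infty}$. Let $\tG_n$ be the sum over those graphs
which have no bridge. We recover $\cL^\infty$ by summing trees with vertices
$\tG$ and lines $C^{1,\infty}$, and also by summing trees with vertices $\Ga$
and lines $C^{0,\infty}$. Tree summations compose additively in the propagator.
Hence
\begin{equation}\label{tree}
\Ga=\text{sum over trees with vertices $\tG$ and lines $-C^{0,1}$},
\end{equation}
a finite sum at each order. In particular
\begin{equation}\label{24}
\tG_2=\frac{\Ga_2}{1+C^{0,1}\Ga_2},\qquad
\tG_4=\Ga_4\prod_{i=1}^4\frac1{1+(C^{0,1}\Ga_2)(p_i^2)} .
\end{equation}
The function $C^{0,1}$ is entire. By (\ref{ren}) and (B) we conclude:
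\begin{equation}\label{known}
\begin{gathered}
\tG_{2,l}\text{ is holomorphic and bounded in $|x|<3$, uniformly in $\vep$},\\
\tG_{2,l}(-M)=0,\qquad |\tG_{4,l}(0)|\le C .
\end{gathered}
\end{equation}

Finally we sum the self-energy insertions into the dressed line
\[
D=\frac{C^{1,\infty}}{1+C^{1,\infty}\tG_2}=\sum_l\hbar^lD_l .
\]
Then $\tG_{n,l}$ equals $\cL^1_{n,l}$ plus a finite linear combination of
{\it skeletons}. These are connected bridgeless graphs with at least one loop
and no self-energy insertion. Their vertices $\cL^1_{n',l'}$ and lines $D_{l'}$
all have order $l'<l$. All valences are even, so in a skeleton $G$
\begin{equation}\label{four}
\text{every connected subgraph other than $G$ has at least four legs.}
\end{equation}
Indeed, a proper set of vertices with two legs would be a self-energy
insertion or would be attached by a bridge, and omitting lines only adds legs.

\section{Integral representations and large $\al$ estimates}

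Let $1=\sum_{j\ge0}\chi_j(\al)$ be a smooth dyadic partition of unity on
$[1,\infty)$, with $\chi_j(\al)=\chi(2^{-j}\al)\ge0$ and $\chi$ supported in
$[\frac12,2]$. Put
\[
\Phi_a(\vep)=1\ \ (a<0),\qquad \Phi_0(\vep)=\log(2/\vep),\qquad
\Phi_a(\vep)=\vep^{-a}\ \ (a>0),
\]
so that $\sum_{J\ge0}2^{aJ}e^{-\kappa\vep2^J}\le C\Phi_a(\vep)$. We treat two
cases together:
\begin{itemize}
\item[] $r=1$, and ${\cal K}$ is any compact set of real symmetric matrices;
\item[] $r=2$, and ${\cal K}$ is the image under $p\mapsto S(p)$ of a compact
set disjoint from $\cT_n$.
\end{itemize}
In both cases we set $\sigma_n=(4+r-n)/2$.

\begin{proposition}
For every $l$ the following hold.
\begin{itemize}
\item[i)] The constants $\hat a_l,\hat b_l,\hat c_l$ are bounded in $\vep$.
\item[ii)] The dressed line has the representation
\begin{equation}\label{line}
D_l(x)=Z_l\int_1^\infty e^{-\al(x+M)}d\al
+(x+2)^N\int_1^\infty h_l(\al)\,e^{-\al x}d\al ,
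\end{equation}
where $|Z_l|\le C$ and
$\int_1^\infty\chi_j(\al)|h_l(\al)|e^{\kappa\vep\al}d\al\le C2^{-j/4}$ for all $j$.
\item[iii)] For all $n$, all multi-indices $\nu$ and all $S\in{\cal K}$,
\begin{equation}\label{main}
|\pa_S^\nu\,\tG_{n,l}(-iS;M)|\le C\,\Phi_{|\nu|-\sigma_n}(\vep).
\end{equation}
\end{itemize}
\end{proposition}

The proof is by induction in $l$ and takes up the rest of this section. For
$l=0$ we have $D_0=C^{1,\infty}$ and $\tG_{n,0}=\cL^1_{n,0}$, and Lemma
\ref{uv} applies. Let $l\ge1$, and let $G$ be a skeleton contributing to
$\tG_{n,l}$, with an oriented set of lines $E$. Insert (\ref{size}) at its
vertices and (\ref{line}) on its lines. We call a line a {\it pole line} or a
{\it regular line} according to whether the first or the second term of
(\ref{line}) is chosen. The vertex measures have bounded mass. It is therefore
enough to estimate a single term, uniformly in the matrices at the vertices.

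\medskip\noindent
{\it The Gaussian integral.} The line momenta $q_e$ are integrated, subject to
momentum conservation, against a polynomial times
\[
\exp\Bigl(-\sum_e\al_eq_e^2-B(q,p)\Bigr).
\]
Here $B$ is a positive semidefinite form with bounded coefficients. We denote
its blocks by $B_{qq},B_{qp}$, and we write $\al$ also for the matrix
${\rm diag}(\al_e)$. Let $\cZ\subset\R^E$ be the cycle space, and let $\Delta$ be
the determinant of $\al+B_{qq}$ on $\cZ$ in a basis of fundamental cycles. The
exponent has its maximum $-\tr AX$ at $q_e=\sum_i\gamma_{ei}p_i$. The covariance
is $K/2$, where $K$ is symmetric and has its columns in $\cZ$. The matrices $K$
and $\gamma$ are determined by
\begin{equation}\label{kirch}
z^T(\al+B_{qq})K=z^T,\qquad z^T\bigl((\al+B_{qq})\gamma+B_{qp}\bigr)=0
\qquad(z\in\cZ).
\end{equation}
The integral equals $\Delta^{-2}e^{-\tr AX}$ times a polynomial in $\gamma,K,X$.
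Write $\pa_e=\pa/\pa\al_e$, and let $\gamma_e$ be the vector $(\gamma_{ei})_i$.
Differentiation gives
\begin{equation}\label{der}
\begin{aligned}
\pa_fK_{ee'}&=-K_{ef}K_{fe'},&\qquad \pa_f\gamma_e&=-K_{ef}\gamma_f,\\
\pa_f\log\Delta&=K_{ff},& \pa_fA&=\gamma_f\gamma_f^T .
\end{aligned}
\end{equation}
We call a function of the $\al_e\ge1$ a {\it symbol of size $s$} if it is
$O(s)$ together with all its derivatives by products of the operators
$\al_e\pa_e$.

\begin{lemma}\label{symb}
The functions $\gamma_e$, $K_{ef}$, $A$ and $\Delta^{-2}$ are symbols of sizes
$1$, $1/\max(\al_e,\al_f)$, $\max_e\al_e$ and $\Delta^{-2}$ respectively. If $e$
lies on a cycle all of whose parameters are at most $t$, then $K_{ee}\ge c/t$.
\end{lemma}

\begin{proof}
We have $K_{ee}=\sup_{z\in\cZ}z_e^2/z^T(\al+B_{qq})z$. This gives the lower bound
and also $K_{ee}\le1/\al_e$. Since $K\ge0$, all entries of $K$ are bounded by $1$.

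Let $K^0,\gamma^0$ be the quantities for $B=0$. They describe an electrical
network with resistances $\al_e$, see [Nak]. In such a network no line carries
more than the total current. Hence $|\gamma^0_{ei}|\le1$ and
$|K^0_{ef}|\le K^0_{ee}\le1/\al_e$. By (\ref{kirch}),
\[
K=K^0-K^0B_{qq}K,\qquad \gamma=\gamma^0-K(B_{qq}\gamma^0+B_{qp}).
\]
Thus $|K_{ef}|\le C/\al_e$, and by symmetry $|K_{ef}|\le C/\al_f$. Also
$|\gamma_e|\le C$, and therefore $|A|\le C\max\al_e$. The bounds on the
derivatives follow by iterating (\ref{der}).
\end{proof}

At $X=-iS$ the oscillating factor is $e^{i\phi}$, with
\begin{equation}\label{phase}
\begin{gathered}
\phi=\tr AS-\sum_{e\in E}\al_e,\\
\pa_e\phi=\gamma_e^TS\gamma_e-1,\qquad
\pa_e\pa_f\phi=-2K_{ef}\,\gamma_e^TS\gamma_f .
\end{gathered}
\end{equation}
For a regular line we have absorbed a factor $e^{i\al_e}$ into $h$.

\medskip\noindent
{\it Power counting.} Insert $\prod_e\chi_{j_e}(\al_e)$. We call $j_e$ the scale
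of $e$, and we put $J=\max j_e$. As for Hepp sectors, order the lines by
increasing scale, breaking ties by a fixed rule. Let $\Lambda$ be the set of
lines which close a cycle with earlier lines. The other lines form a spanning
tree, so $\Delta\ge\prod_{e\in\Lambda}\al_e$ by the matrix-tree theorem. The last
line belongs to $\Lambda$, since $G$ has no bridge. Put
\[
W_j=\prod_{e\notin\Lambda}2^{j_e}\prod_{e\in\Lambda}2^{-j_e}.
\]

\begin{lemma}\label{pc}
Fix the order of the lines and the scales of the lines in $\Lambda$. Then the
sum of $W_j$ over the remaining scales is at most $C2^{J(n-4)/2}$.
\end{lemma}

\begin{proof}
For $1\le k\le J$ contract all lines of scale $<k$. The resulting graph has
$E_k$ lines, $L_k$ loops and vertices of valences $n_v$. By (\ref{four}) we have
$n_v\ge4$. Euler's relation gives
\[
E_k-2L_k=\frac{n-4}2-d_k,\qquad d_k=\sum_v\frac{n_v-4}2\ge0 .
\]
Since $L_k$ counts the lines of $\Lambda$ of scale $\ge k$, we obtain
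\[
W_j=\prod_{k=1}^J2^{E_k-2L_k}=2^{J(n-4)/2}\,2^{-\sum_kd_k}.
\]
For $e\notin\Lambda$ let $j_e^+$ be the scale of the first line of $\Lambda$
after $e$. The line $e$ joins two components with at least four legs each, and
so creates one with at least six legs. Further tree lines only increase this
number. Hence $d_k\ge1$ for $j_e<k\le j_e^+$. It follows that
$\sum_kd_k\ge|E|^{-1}\sum_{e\notin\Lambda}(j_e^+-j_e)$, and the sum is a product
of convergent geometric series.
\end{proof}

\noindent
{\it Critical points of the phase.} The next lemma is the only place where the
cases $r=1$ and $r=2$ differ.

\begin{lemma}\label{rank}
There is $\delta>0$ with the following property. For all $S\in{\cal K}$, all $B$
and all $\al$ with $T=\max\al_e\ge1/\delta$, one of these alternatives holds:
\begin{itemize}
\item[a)] some line $e$ has $\al_e\ge\delta T$ and $|\pa_e\phi|\ge\delta$;
\item[b)] there is a set $Y$ of at least $r$ lines, all with $\al_e\ge\delta T$,
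such that $|\det(T\pa_e\pa_f\phi)_{e,f\in Y}|\ge\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $\delta\to0$. Along a
subsequence $S$ and $\gamma$ converge, as does $p$ if $r=2$, and
$\al_e/T\to\beta_e$. Let $E^+=\{e:\beta_e>0\}$. By Lemma \ref{symb} we may also
assume that $TK_{ef}\to K^+_{ef}$ for $e,f\in E^+$.

Let $G^+$ be obtained by contracting the lines outside $E^+$. It is connected
and bridgeless, and its cycle space $\cZ^+$ is the restriction of $\cZ$ to
$E^+$. The columns of $K^+$ lie in $\cZ^+$. In the limit (\ref{kirch}) becomes
\begin{equation}\label{landau}
K^+\beta z=z,\qquad \sum_{e\in E^+}z_e\beta_e\gamma_e=0\qquad(z\in\cZ^+).
\end{equation}
So $K^+$ is the covariance matrix of the network $G^+$ with resistances
$\beta_e$. It has range $\cZ^+$, and $K^+_{ee}>0$. The failure of a) gives
$\gamma_e^TS\gamma_e=1$ on $E^+$. The failure of b) shows that all principal
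minors of size $\ge r$ of the matrix $H_{ef}=K^+_{ef}\,\gamma_e^TS\gamma_f$
vanish. Since $H_{ee}>0$, this is a contradiction for $r=1$.

For $r=2$ the symmetric matrix $H$ has rank one, so $H_{ef}=v_ev_f$ with all
$v_e\ne0$. The vectors $q_e=\sum_i\gamma_{ei}p_i$ are real, satisfy $q_e^2=1$,
and obey momentum conservation on $G^+$. Orient the lines so that all $q_e$
point to the future. This leaves $H$ unchanged. Let $u_1,\dots,u_m$ be the
distinct values of the $q_e$. Let $z^a$ be the vector equal to $v_e$ on the
lines with $q_e=u_a$, and to zero elsewhere. Then
\[
K^+=\sum_{a,b}\frac{z^a\,(z^b)^T}{u_a\cdot u_b}.
\]
The matrix $(1/u_a\cdot u_b)$ is strictly positive definite. To see this, write
$u_a=u_a^0(1,\vec w_a)$ with $|\vec w_a|<1$. For real $x_a$,
\[
\sum_{a,b}\frac{x_ax_b}{u_a\cdot u_b}
=\sum_{k\ge0}\Bigl|\sum_a\frac{x_a}{u_a^0}\,\vec w_a^{\,\otimes k}\Bigr|^2 .
\]
This vanishes only for $x=0$, since polynomials separate the distinct points
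$\vec w_a$. Consequently the $z^a$ form a basis of the range $\cZ^+$ of $K^+$.

Now evaluate $K^+\beta z^a=z^a$ on a line $f$ with $q_f=u_b$, $b\ne a$. The right
side is zero. The left side is $v_f\,(z^a)^T\beta z^a/(u_a\cdot u_b)\ne0$. Hence
$m=1$. So $G^+$ is a single cycle, all its lines carry the same momentum $u_1$,
and $v$ is a multiple of its cycle vector.

The second equation in (\ref{landau}) gives $\sum\beta_ev_e=0$. There are thus
two lines which the cycle traverses in opposite senses. Cutting them splits
$G^+$ into two parts which exchange the momentum $2u_1$. All valences are even,
so each part contains an even number of external legs. Therefore $p\in\cT_n$,
which is excluded.
\end{proof}

We also need a version of the usual $TT^*$ estimate for oscillatory integrals
[Ste], with a different large parameter in each direction.

\begin{lemma}\label{osc}
Let $\phi$ be real and smooth on a cube of side $\rho$ in $\R^d$, and let
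$\lambda_1,\dots,\lambda_d\ge1$. Suppose that the matrix
${\cal N}_{ik}=\lambda_k^{-1}\pa_{y_i}\pa_{y_k}\phi$ is bounded with all its
derivatives, and that $|\det{\cal N}|\ge c$ at one point. If $\rho$ is small in
terms of these bounds, and if $a$ is supported in the cube and bounded with all
its derivatives, then
\[
\Bigl|\int a\,e^{i\phi}\,dy\Bigr|\le C\,(\lambda_1\cdots\lambda_d)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The squared modulus is $\iint a(y+h)\overline{a(y)}e^{i\psi_h(y)}dy\,dh$, where
$\psi_h(y)=\phi(y+h)-\phi(y)$. With $\lambda h=(\lambda_kh_k)_k$ we have
\[
\nabla\psi_h(y)=\Bigl(\int_0^1{\cal N}(y+th)\,dt\Bigr)\lambda h .
\]
For small $\rho$ this gives $|\nabla\psi_h|\ge c|\lambda h|$, and all derivatives
of $\nabla\psi_h$ are $O(|\lambda h|)$. Integration by parts bounds the
$y$-integral by $C(1+|\lambda h|)^{-d-1}$. It remains to integrate over $h$.
\end{proof}

\noindent
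{\it The bound on a skeleton.} Let $I_j$ be the contribution of the scales
$j=(j_e)$ to the $\pa_S^\nu$-derivative of our term. Its integrand is the product
of $e^{i\phi}$, the functions $\chi_{j_e}$, the functions $h$ of the regular
lines, and an amplitude. By Lemma \ref{symb} the amplitude is a symbol of size
\[
2^{J|\nu|}\prod_{e\in\Lambda}4^{-j_e}\prod_{e\ \rm pole}e^{-\vep2^{j_e}/4}.
\]
Taking absolute values and using ii) for the regular lines, we find
\begin{equation}\label{abs}
|I_j|\le C\,{\cal W}_j\prod_{e\ \rm regular}2^{-5j_e/4},\qquad
{\cal W}_j=2^{J|\nu|}e^{-\kappa\vep2^J}W_j .
\end{equation}
Let $R$ be a large integer. Among the lines of $\Lambda$ of scale $\le J-R$
choose one, $e_*$, whose scale $j_*$ is maximal. If there is none, put $j_*=0$.
We claim that
\begin{equation}\label{gain}
|I_j|\le C\,{\cal W}_j\;2^{-rJ/2}\;2^{-j_*/4}.
\end{equation}

For bounded $J$ this follows from (\ref{abs}), so let $J$ be large. Use a smooth
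partition of unity to localize the variables $y_e=2^{-j_e}\al_e$ to a bounded
number of cubes of side $\rho$. The constants are chosen in the order $\delta$,
$R$, $\rho$. Put
\[
{\cal N}_{ef}=2^{-j_f}\pa_{y_e}\pa_{y_f}\phi=2^{j_e}\pa_e\pa_f\phi .
\]
By (\ref{phase}) and Lemma \ref{symb}, the functions $\pa_e\phi$ and
${\cal N}_{ef}$ are bounded with all their $y$-derivatives, and
\begin{equation}\label{tri}
|{\cal N}_{ef}|\le C\min(1,2^{j_e-j_f}).
\end{equation}
For small $\rho$, the lower bounds which we obtain below at one point of a cube
therefore hold on the whole cube, up to a factor $2$. We shall use oscillation
only in the parameters of pole lines of scale $\ge1$, and take absolute values in
the other parameters. Thus no boundary terms occur, and $h$ is never
differentiated.

Apply Lemma \ref{rank} at a point of the cube. If the line in a), or one of the
lines in $Y$, is regular, then (\ref{abs}) contains a factor $C2^{-5J/4}$. This
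implies (\ref{gain}), since $r\le2$ and $j_*\le J$. If a) holds for a pole line,
two integrations by parts in its parameter gain $2^{-2J}$, which again suffices.
There remains b) with pole lines only. Then
$|\det({\cal N}_{ef})_{e,f\in Y}|\ge c$, and we distinguish three cases.

1) Either $j_*=0$, or $e_*$ is regular. Lemma \ref{osc} in the variables
$(y_e)_{e\in Y}$, with $\lambda_e=2^{j_e}$, gains $2^{-rJ/2}$. If $e_*$ is regular,
it supplies the further factor $2^{-5j_*/4}$.

2) $j_*\ge1$, $e_*$ is a pole line, and $|\pa_{e_*}\phi|\ge1/2$ at the chosen
point. One integration by parts in $\al_{e_*}$ replaces the amplitude by a symbol
which is smaller by a factor $2^{-j_*}$. We then apply Lemma \ref{osc} as in 1).

3) $j_*\ge1$, $e_*$ is a pole line, and $|\pa_{e_*}\phi|<1/2$ at the chosen point.
Then $\gamma_{e_*}^TS\gamma_{e_*}\ge1/2$. The line $e_*$ closes a cycle of lines of
scale $\le j_*$, so Lemma \ref{symb} gives $|{\cal N}_{e_*e_*}|\ge c$. By
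(\ref{tri}), ${\cal N}_{e_*f}=O(2^{-R})$ for $f\in Y$. For large $R$ the
determinant of ${\cal N}$ on $Y\cup\{e_*\}$ is therefore bounded away from zero.
Lemma \ref{osc} in these variables gains $2^{-rJ/2}2^{-j_*/2}$.

This proves (\ref{gain}). We now sum over $j$ at fixed $J$. There are finitely
many orders of the lines. Lemma \ref{pc} takes care of the lines outside
$\Lambda$. Each line of $\Lambda$ has its scale in $(J-R,J]$ or in $[0,j_*]$, and
$\sum_{j_*}(R+1+j_*)^{|\Lambda|}2^{-j_*/4}$ converges. Hence
\begin{equation}\label{sum}
\sum_{\max j_e=J}|I_j|\le C\,2^{J(|\nu|-\sigma_n)}e^{-\kappa\vep2^J},
\end{equation}
with no power of $J$ on the right. Summing over $J$, we see that every skeleton
of order $l$ satisfies (\ref{main}).

\medskip\noindent
{\it Proof of i) and iii).} Take $r=1$ and $n=4$. The skeletons are bounded at
$S=0$, and $\tG_{4,l}(0)$ is bounded by (\ref{known}). So their difference
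$\hat c_l$ is bounded. For $n=2$ the skeletons are bounded at $S=0$ and at $S=1$.
So is $\tG_{2,l}$, by (\ref{known}), and so is $\cL^1_{2,l}-\hat a_l-\hat b_lx$, by
Lemma \ref{uv}. Hence $\hat a_l$ and $\hat b_l$ are bounded, which proves i). By
Lemma \ref{uv} all derivatives of $\cL^1_{n,l}$ are now bounded on ${\cal K}$, and
iii) follows.

\medskip\noindent
{\it Proof of ii).} Let ${\cal H}$ be the class of $\vep$-dependent functions $f$
with two properties. First, $f$ is holomorphic and uniformly bounded in $|x|<3$.
Second, for some $0<\kappa\le1$ and some $N$, it is holomorphic in
$\Re x>-\kappa\vep$, and on the closure of this half-plane
\[
|f(x)|+\frac{|f(x)-f(x')|}{|x-x'|^{3/4}}\le C(1+|x|)^N
\qquad(0<|x-x'|\le1).
\]
The class ${\cal H}$ is an algebra, and it contains $e^{-x-M}$. It is stable under
$f\mapsto(f(x)-f(-M))/(x+M)$. This follows from Cauchy's estimates in the disc and
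from $|x+M|\ge1/2$ for $|x|\ge2$.

We have $\tG_{2,l'}\in{\cal H}$ for $l'\le l$. The first property is
(\ref{known}). For the second, note that the part of a two-point skeleton with
maximal scale $J$ is a superposition of terms $x^ke^{-Ax}$, with $k$ bounded and
$0\le A\le C2^J$. By (\ref{abs}) and Lemma \ref{pc} the total mass of this
superposition is at most $C(1+J)^{|\Lambda|}2^{-J}e^{-\kappa\vep2^J}$. For small
$\kappa'$ and $\Re x,\Re x'\ge-\kappa'\vep$ we have
\[
|e^{-Ax}|\le e^{\kappa\vep2^J},\qquad
|e^{-Ax}-e^{-Ax'}|\le C\,2^{3J/4}|x-x'|^{3/4}e^{\kappa\vep2^J}.
\]
So the sum over $J$ converges as required. The term $\cL^1_{2,l'}$ is covered by
Lemma \ref{uv}.

Since $\tG_2(-M)=0$, the coefficients of
$C^{1,\infty}\tG_2=e^{-x-M}\tG_2/(x+M)$ up to order $l$ belong to ${\cal H}$. So
does the coefficient $U_l$ of $\hbar^l$ in $(1+C^{1,\infty}\tG_2)^{-1}$. Put
$Z_l=U_l(-M)$. Then
\[
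D_l=e^{-x-M}\Bigl(\frac{Z_l}{x+M}+R_l(x)\Bigr),\qquad R_l\in{\cal H}.
\]
For large $N$ the function $R_l(x)/(x+2)^N$ lies in the Hardy space $H^2$ of the
half-plane $\Re x>-\kappa\vep$. By the Paley--Wiener theorem it equals
$\int_0^\infty\theta(a)e^{-ax}da$, with $\theta(a)e^{\kappa\vep a}$ bounded in
$L^2$. The H\"older bound and Plancherel's formula give
\[
\int_0^\infty|e^{-ia\eta}-1|^2\,|\theta(a)|^2e^{2\kappa\vep a}\,da\le C\eta^{3/2}
\qquad(0<\eta\le1).
\]
Take $\eta=2^{-j}$. By the Cauchy--Schwarz inequality, the integral of
$|\theta(a)|e^{\kappa\vep a}$ over $[2^{j-2},2^{j+1}]$ is at most
$C2^{j/2}2^{-3j/4}$. Hence ii) holds with $h_l(\al)=e^{-M}\theta(\al-1)$; for
$j=0,1$ the $L^2$ bound suffices. This completes the induction. \qed

\section{H\"older continuity and optimality}

We first pass from $\tG$ to $\Ga$ by (\ref{tree}). All derivatives of the factors
$C^{0,1}$ are locally bounded. In a tree, each leg of a vertex carries the sum of
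an odd number of external momenta. So if $p\notin\cT_n$, no vertex is evaluated on
its own set of thresholds.

Suppose that two factors with $n_1$ and $n_2$ legs satisfy (\ref{main}), and let
$n=n_1+n_2-2$. Then $\sigma_{n_1},\sigma_{n_2}\ge\sigma_n$ and
$\sigma_{n_1}+\sigma_{n_2}=\sigma_n+1+r/2$. This implies
\[
\Phi_{w_1-\sigma_{n_1}}\Phi_{w_2-\sigma_{n_2}}\le C\,\Phi_{w_1+w_2-\sigma_n}
\qquad(w_1,w_2\ge0).
\]
Indeed, either one factor on the left equals $1$, or the surplus $1+r/2$ absorbs
the logarithms. Leibniz's rule and induction on the tree now give
\begin{equation}\label{F}
|\pa_S^\nu F_\vep(S)|\le C\,\Phi_{|\nu|-\sigma_n}(\vep)\qquad(S\in{\cal K}).
\end{equation}
Moreover the homogeneity in (A) gives
\begin{equation}\label{euler}
\pa_\vep F_\vep=\frac1{i+\vep}\Bigl(\frac{4-n}2-S\cdot\pa_S\Bigr)F_\vep ,
\end{equation}
where $S\cdot\pa_S=\frac12p\cdot\pa_p$ on functions of $S(p)$. From these two
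facts the regularity follows by the classical argument of Hardy and Littlewood.

\medskip\noindent
{\it Proof of part i) of the Theorem.} Take $n=4$, $r=1$, and let ${\cal K}$ be a
ball in $\R^6$. By (\ref{F}) and (\ref{euler}),
\[
|\nabla_SF_\vep|+|\pa_\vep F_\vep|\le C\vep^{-1/2}.
\]
So $F_\vep$ converges uniformly to a function $F_0$, and
$|F_\vep-F_0|\le C\vep^{1/2}$. By (A) this function represents $\Ga_{4,l}$. We
obtain
\[
|F_0(S)-F_0(S')|\le C\vep^{1/2}+C\vep^{-1/2}|S-S'|,
\]
and we choose $\vep=\min(1,|S-S'|)$.

The connected amputated function is $\Ga_4\prod_i(1+\Ga_2(p_i)/(1-p_i^2))^{-1}$,
with Minkowski squares $p_i^2$. By (\ref{F}), $\Ga_{2,l}$ is locally Lipschitz in
$p^2$. By (B) and (\ref{ren}) it is analytic near $p^2=1$ and vanishes there. The
additional factors are therefore locally Lipschitz at every order. \qed

\medskip\noindent
{\it Proof of parts ii) and iii).} Let $\psi$ be a smooth cutoff function in $p$,
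with support disjoint from $\cT_n$ if $r=2$. Write $\sigma=\sigma_n$, and fix
integers $w\ge0$ and $N$ with $w>\sigma$ and $N>w-\sigma$. By (\ref{euler}),
$\pa_\vep^jF_\vep$ is obtained from $F_\vep$ by a differential operator of order
$j$ in $p$, whose coefficients are smooth uniformly in $\vep$. So (\ref{F}) yields
\[
\|\pi_k(\psi\,\pa_\vep^jF_\vep)\|_\infty\le C\,2^{k(j-w)}\vep^{\sigma-w}.
\]
For $\vep\ge2^{-k}$ and $j=0$ this is at most $C2^{-k\sigma}$. For $\vep<2^{-k}$,
Taylor's formula in $\vep$ at the point $2^{-k}$ gives
\[
\|\pi_k(\psi F_\vep)\|_\infty\le C2^{-k\sigma}
+C\,2^{k(N-w)}\int_0^{2^{-k}}t^{N-1+\sigma-w}\,dt\le C2^{-k\sigma}.
\]
Thus $\psi F_\vep$ is bounded in $\cC^\sigma$. Its distributional limit
$\psi\Ga_{n,l}$ satisfies the same bound. \qed

\medskip\noindent
{\it Proof of part iv).} Let $l=r$. Put $u=(1,0,0,0)$ and $v=(0,1,0,0)$, and choose
\[
\bar p=(u,u,-u,-u,0,\dots,0)\quad(r=1),\qquad
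\bar p=(3u,-3u,4v,-4v,\dots,4v,-4v)\quad(r=2).
\]
For $r=2$ every sum of an even number of these momenta has square $\le0$, so
$\bar p\notin\cT_n$.

Let $\Psi$ be the third derivative of the relativistic function $\Ga_{n,l}$ with
respect to the squared mass. By homogeneity $\Psi$ is obtained from $\Ga_{n,l}$ by
a differential operator of order three in $p$. Before subtractions, an ordinary
Feynman graph with $l$ loops contributes to $\Psi$ a multiple of
\begin{equation}\label{feyn}
\int_{\tau_e\ge0,\ \sum\tau_e=1}\Delta(\tau)^{-2}\,
\bigl(1-V(\tau,p)-i0\bigr)^{-(n+2)/2}\,d\tau .
\end{equation}
Here $V=\tr AS(p)$, and $\Delta$ and $A$ are computed with $B=0$. All these graphs
have the same number of vertices, so their coefficients are positive multiples of
one nonzero number. The function $V$ is continuous on the closed simplex, and it
is locally Lipschitz in $p$, uniformly in $\tau$.

We claim that $V(\tau,\bar p)\le1$ for every bridgeless graph with even valences.
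We have
\[
V(\tau,\bar p)=\min_{q^0}\sum\tau_e(q_e^0)^2-\sum\tau_e(q_e^1)^2 .
\]
The minimum is over flows $q^0$ of the time components, and $q^1$ is the minimizing
flow of the $v$-components. It suffices to find $q^0$ with
$|q^0_e|\le\max(1,|q_e^1|)$. By Gale's theorem [Gal], such a flow exists if these
capacities add up, on every cut, to at least the time component crossing the cut.
For $r=1$ that component is at most $2$, and every cut has at least two lines. For
$r=2$ it is $3$ if the cut separates $p_1$ from $p_2$, and $0$ otherwise. A
separating cut with an odd number of lines has at least three lines. One with an
even number of lines has an odd number of legs $\pm4v$ on each side, so that
$\sum|q_e^1|\ge4$ on the cut. This proves the claim.

For $r=2$ and a graph with one loop, only even cuts occur. The capacities
$|q_e^1|$ then suffice, and $V(\tau,\bar p)\le0$. Hence one-loop integrals are
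smooth near $\bar p$. So are the graphs which factorize into one-loop integrals,
and all subtraction terms. In the remaining two-loop graphs, a divergent proper
subgraph consists of two lines, and contracting it leaves one loop. Therefore
$V\le1/2$ near the corresponding face of the simplex, for $p$ near $\bar p$, and
the subtracted integral over a neighbourhood of that face is smooth in $p$. For
$r=1$ the subtractions do not depend on $p$. In both cases $\Psi$ is thus, near
$\bar p$, a smooth function plus a sum of integrals (\ref{feyn}) with the
neighbourhoods of these faces removed.

Let $p$ lie in the ball of radius $c\eta$ around $(1-\eta)\bar p$, with $c$ and
$\eta$ small. Then $1-V(\tau,p)\ge\eta/2$, so all the integrands are positive. It
is enough to bound one of them from below.

For $r=1$ take the polygon whose vertices carry the pairs $(u,u)$, $(-u,-u)$ and
$(0,0)$. Then $V(\tau,\bar p)=4t(1-t)$, where $t$ is the sum of the parameters on
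one arc between the first two vertices. For $r=2$ take the sunset graph, with the
pairs $(4v,-4v)$ inserted on one of its lines. Then
$V(\tau,\bar p)=9/(t_1^{-1}+t_2^{-1}+t_3^{-1})$, where the $t_i$ are the sums of the
parameters on the three chains. In either case $V$ has a smooth interior maximum,
equal to $1$, in $r$ independent variables. So $V(\tau,\bar p)\ge1-\eta$ on a set
of measure at least $c\eta^{r/2}$, and there $1-V(\tau,p)\le C\eta$.

After division by the common coefficient, we conclude that on the ball
\[
\Re\Psi\ge c\,\eta^{(r-n-2)/2}-C=c\,\eta^{\sigma_n-3}-C .
\]
Suppose that $\Ga_{n,l}\in\cC^{\sigma'}$ near $\bar p$, with $\sigma_n<\sigma'<3$.
Then $\Psi\in\cC^{\sigma'-3}$ there. Its integral against a nonnegative smooth bump
of mass one, rescaled to the ball, is then $O(\eta^{\sigma'-3})$. For $\eta\to0$
this contradicts the lower bound. \qed

\medskip
The exponent $1/2$ does not in general improve with the loop order. The theory
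depends on $g$ and the $c_l$ only through $g+\sum\hbar^lc_l$. For $l\ge2$, changing
$c_{l-1}$ by $t$ therefore changes $\Ga_{4,l}$ by $2t\,\Ga_{4,1}/g$ plus a constant.
If the other constants are fixed, it follows from iv) that $1/2$ is the exact
H\"older exponent of $\Ga_{4,l}$ for all but at most one value of $c_{l-1}$.

\bigskip\noindent
{\bf References}

\begin{itemize}
\item[{[BD]}] J. Bros and B. Ducomet, Two-particle structure and renormalization,
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 45}, 173--230 (1986).

\item[{[BZ]}] M. Berg\`ere and J.B. Zuber, Renormalization of Feynman amplitudes and
parametric integral representation, Commun. Math. Phys. {\bf 35}, 113--140 (1974).

\item[{[Cha]}] C. Chandler, Some physical region mass shell properties of
renormalized Feynman integrals, Commun. Math. Phys. {\bf 19}, 169--188 (1970).

\item[{[ELOP]}] R.J. Eden, P.V. Landshoff, D.I. Olive and J.C. Polkinghorne, The
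Analytic S-Matrix, Cambridge University Press (1966).

\item[{[Gal]}] D. Gale, A theorem on flows in networks, Pacific J. Math. {\bf 7},
1073--1082 (1957).

\item[{[Hep1]}] K. Hepp, Proof of the Bogoliubov--Parasiuk theorem on
renormalization, Commun. Math. Phys. {\bf 2}, 301--326 (1966).

\item[{[Hep2]}] K. Hepp, Renormalization theory, in: Statistical Mechanics and
Quantum Field Theory, C. DeWitt and R. Stora (eds.), Gordon and Breach, New York
(1971), 429--500.

\item[{[HMSV]}] H.S. Hannesdottir, A.J. McLeod, M.D. Schwartz and C. Vergu,
Implications of the Landau equations for iterated integrals, arXiv:2109.09744.

\item[{[KKS]}] G. Keller, Ch. Kopper and C. Schophaus, Perturbative renormalization
with flow equations in Minkowski space, Helv. Phys. Acta {\bf 70}, 247--274 (1997),
arXiv:hep-th/9605137.

\item[{[Kop]}] Ch. Kopper, Continuity of the four-point function of massive
$\varphi_4^4$-theory above threshold, Rev. Math. Phys. {\bf 19}, 725--747 (2007),
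arXiv:math-ph/0701071.

\item[{[Lan]}] L.D. Landau, On analytic properties of vertex parts in quantum field
theory, Nucl. Phys. {\bf 13}, 181--192 (1959).

\item[{[M\"u]}] V.F. M\"uller, Perturbative renormalization by flow equations, Rev.
Math. Phys. {\bf 15}, 491--558 (2003).

\item[{[Nak]}] N. Nakanishi, Graph Theory and Feynman Integrals, Gordon and Breach,
New York (1971).

\item[{[Pol]}] J. Polchinski, Renormalization and effective Lagrangians, Nucl. Phys.
{\bf B231}, 269--295 (1984).

\item[{[Ste]}] E.M. Stein, Harmonic Analysis, Princeton University Press (1993).

\item[{[Tri]}] H. Triebel, Theory of Function Spaces, Birkh\"auser, Basel (1983).

\item[{[Zim]}] W. Zimmermann, The power counting theorem for Minkowski metric, Commun.
Math. Phys. {\bf 11}, 1--8 (1968); Convergence of Bogoliubov's method of
renormalization in momentum space, ibid. {\bf 15}, 208--234 (1969).
\end{itemize}

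\end{document}
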